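\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{A short proof of the lack of null-controllability\\
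for the fractional heat equation and the Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koenig proved that the equation $(\partial_t+\rho(\sqrt{-\Delta}))f=\one_\omega u$, on
$\R$ or $\TT$, is never null-controllable from a non-dense open set $\omega$ when $\rho$
is holomorphic and $o(|\xi|)$ in a cone around the positive axis. We give a one-page
proof of this theorem. The test functions have the frequency profile $r^ne^{-r}/n!$.
Rotating the half-line of integration bounds them on $\omega$, and Plancherel's identity
bounds their norm from below. No cutoff function or saddle point expansion is needed.

The same two bounds give Koenig's theorems on the Kolmogorov equation
$(\partial_t+v^2\partial_x-\partial_v^2)f=\one_\omega u$. For $v\in(-1,1)$, the
eigenfunctions that this requires are constructed directly with Rouch\'e's theorem.
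\end{abstract}

\section{Introduction}

\subsection{The null-controllability problem}

Let $\Omega$ be $\R$ or $\TT=\R/2\pi\Z$, and let $\omega\subset\Omega$ be open. This
article is about the \emph{generalized fractional heat equation}
\begin{equation}\label{eq:heat}
 (\partial_t+\rho(\sqrt{-\Delta}))f(t,x)=\one_\omega u(t,x),
 \qquad t\in[0,T],\ x\in\Omega.
\end{equation}
The operator $\rho(\sqrt{-\Delta})$ is the Fourier multiplier with symbol $\rho(|\xi|)$.
If $\rho$ is measurable and $\Re\rho$ is bounded below on $\R_+$, the multipliers
$e^{-t\rho(|\xi|)}$ form a strongly continuous semigroup on $L^2(\Omega)$, which defines
the solutions. The choice $\rho(\xi)=\xi^\alpha$ gives the fractional heat equation.

We also study the \emph{Kolmogorov equation}
\begin{equation}\label{eq:kolm}
 (\partial_t+v^2\partial_x-\partial_v^2)f(t,x,v)=\one_\omega u(t,x,v),
 \qquad t\in[0,T],\ (x,v)\in\Omega=\Omega_x\times\Omega_v.
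\end{equation}
Here $\Omega_x$ is $\R$ or $\TT$, and $\Omega_v$ is $\R$ or $(-1,1)$, with Dirichlet
conditions at $v=\pm1$ in the second case.

\begin{definition}
Equation~\eqref{eq:heat} or~\eqref{eq:kolm} is \emph{null-controllable on $\omega$ in
time $T$} if each initial state $f(0)\in L^2(\Omega)$ admits a control
$u\in L^2((0,T)\times\omega)$ for which $f(T)=0$.
\end{definition}

\subsection{Statement of the results}

The three theorems below are due to Koenig~\cite[\S1.2]{K20}. Our contribution is a
simpler proof of them. The first is the main one.

\begin{theorem}\label{th:main}
Let $K>0$ and $\Cc=\{\xi\in\CC:\ \Re\xi>K,\ |\Im\xi|<K^{-1}\Re\xi\}$. Assume that
$\rho\colon\Cc\cup\R_+\to\CC$ has the following properties:
\begin{enumerate}
 \item its restriction to $\Cc$ is holomorphic;
 \item $\rho(\xi)/|\xi|\to0$ as $|\xi|\to\infty$ in $\Cc$;
 \item its restriction to $\R_+$ is measurable, with real part bounded below.
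\end{enumerate}
If the open set $\omega$ is not dense in $\Omega=\R$ or $\TT$, then there is no $T>0$ for
which~\eqref{eq:heat} is null-controllable on $\omega$ in time $T$.
\end{theorem}

This covers $\rho(\xi)=\xi^\alpha$ and $\rho(\xi)=i\xi^\alpha$ for $0\le\alpha<1$, that
is, the fractional heat and Schr\"odinger equations. Non-dense open sets are what
\cite{K20} means by strict open subsets (see the beginning of \S1.2 there). Assuming only
$\omega\ne\Omega$ would not do, as the complement of a point shows. We also prove the
theorem on $\R^{d_1}\times\TT^{d_2}$, an extension that is sketched in~\cite{K20}.

\begin{theorem}\label{th:band}
Let $\omega=\omega_x\times\Omega_v$, with $\omega_x$ open and not dense in $\Omega_x$.
Then there is no $T>0$ for which~\eqref{eq:kolm} is null-controllable on $\omega$ in
time $T$.
\end{theorem}

\begin{theorem}\label{th:time}
Let $\omega\subset\Omega_x\times\Omega_v$ be measurable, and suppose that its closure in
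$\Omega_x\times\R$ does not meet $\{x_0\}\times(-a,a)$, for some $x_0\in\Omega_x$ and
$a>0$. If $0<T<a^2/2$, then~\eqref{eq:kolm} is not null-controllable on $\omega$ in
time $T$.
\end{theorem}

\subsection{Bibliographical comments}

\subsubsection{The fractional heat equation}

On a bounded domain, the fractional heat equation with $\alpha>1$ is null-controllable,
as shown by Micu and Zuazua~\cite{MZ} and Miller~\cite{Mi}. These authors also obtained
negative results for $\alpha\le1$ and scalar controls. For internal controls and
$\alpha=1$, null-controllability fails on the torus~\cite{K17} and on the line. The
result on the line is also Koenig's, and Lissy~\cite{Li} gave another proof of it with
prolate spheroidal wave functions.

The proof of Theorem~\ref{th:main} in~\cite{K20} uses Gaussian coherent states, cut off
in frequency so as to stay in the region where $\rho$ is holomorphic. Their size near the
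center comes from a saddle point method for phases that depend on the semiclassical
parameter. Their size far from the center comes from integrations by parts and a second
contour deformation. Alphonse and Koenig~\cite{AK} later used these estimates to obtain
quantitative conditions on measurable control sets. We know of no other proof of
Theorem~\ref{th:main}. Ours gives less information on the test functions, since it yields
no pointwise asymptotics, but the theorems above do not need any.

\subsubsection{The Kolmogorov equation}

For control on horizontal bands, see Beauchard~\cite{Be} and Beauchard, Helffer, Henry
and Robbiano~\cite{BHHR}, where the time $a^2/2$ already appears. Dard\'e and
Royer~\cite{DR} study the critical time for boundary observation. When
$\Omega_v=(-1,1)$, the proofs of Theorems~\ref{th:band} and~\ref{th:time} in~\cite{K20}
use three results of~\cite{K17}: complex asymptotics of an eigenvalue, an Agmon estimate,
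and a theorem on coefficient multipliers of power series. We use none of these.

\subsubsection{Origin of the tools}

From~\cite{K20} we keep the general plan, which is to test observability on wave packets
of high positive frequency and to exploit holomorphy by moving a contour. We also keep
the passage to the torus by periodization, and the reduction of the Kolmogorov equation
to one branch of eigenfunctions. What we change is the wave packet, and with it both
estimates.

Our packets are classical objects. The functions $r^ne^{-r}/n!$ are the kernels of the
Post--Widder inversion formula~\cite[Ch.~VII]{Wi}, and their Fourier transforms are the
Cauchy wavelets, or affine coherent states~\cite{Pa}. Up to constants, these are
derivatives of the Cauchy kernel. The closest idea we know in control theory is that of
Hartmann and Koenig~\cite{HK}, who test the observability of the half-heat equation on
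the reproducing kernel of the Hardy space. Rotating the ray of a Laplace integral, and
solving a differential equation through a Volterra equation, are textbook techniques.

\subsection{Outline of the proof, structure of the article}

The only result from control theory that we use is the usual
duality~\cite[Theorem~2.44]{Co}. If $-P$ generates a strongly continuous semigroup on
$L^2(\Omega)$, then $(\partial_t+P)f=\one_\omega u$ is null-controllable on $\omega$ in
time $T$ if and only if there is a constant $C_{\mathrm{obs}}$ such that
\begin{equation}\label{eq:obs}
 \|g(T)\|_{L^2(\Omega)}\le C_{\mathrm{obs}}\|g\|_{L^2((0,T)\times\omega)}
 \qquad\text{whenever } g(t)=e^{-tP^*}g_0,\ g_0\in L^2(\Omega).
\end{equation}

Section~\ref{sec:informal} motivates the choice of $g$, and Section~\ref{sec:bounds}
proves the two bounds. Theorem~\ref{th:main} follows in Section~\ref{sec:heat1}, and a
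reader interested only in that theorem can stop there. Section~\ref{sec:heatd} deals with
higher dimension and Section~\ref{sec:kolm} with the Kolmogorov equation. The
eigenfunctions on $(-1,1)$ are built in Appendix~\ref{sec:eigen}.

We identify $\TT$ with $[-\pi,\pi)$. The letters $c,C$ stand for positive constants that
never depend on $n$, $t$ or $x$.

\section{Informal presentation of the proof}\label{sec:informal}

Say $\omega\subset\{|x|\ge\delta\}\subset\R$. Fix a frequency $A>K$ and take the initial
state
\[
 \frac{e^{iAx}}{(1-ix)^{n+1}}=\int_0^\infty\frac{r^ne^{-r}}{n!}\,e^{i(A+r)x}\dd r .
\]
Its modulus is $(1+x^2)^{-(n+1)/2}$, which equals $1$ at the origin and is exponentially
small in $n$ on $\omega$. Its frequencies are of order $n$, so the evolution should
change these sizes only by factors $e^{o(n)}$. This is too little to
restore~\eqref{eq:obs}.

The Fourier transform of this state is supported in $[A,\infty)\subset\Cc$, and on that
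whole half-line it agrees with an entire function. So no cutoff is needed, and the
half-line can be turned rigidly about its endpoint. After taking absolute values, what
remains is Euler's integral for $n!$.

\section{The two bounds}\label{sec:bounds}

\subsection{The framework}

Write $\Sigma_\theta=\{re^{i\beta}:\ r\ge0,\ |\beta|\le\theta\}$. We allow multipliers
with values in a separable complex Hilbert space $H$, with norm $|\cdot|$. For
Theorem~\ref{th:main}, $H=\CC$.

\begin{hypothesis}\label{hyp}
Let $T>0$ and $0<\theta_0<\pi/2$, and let $A$ be a positive integer. The function
$m\colon[0,T]\times(A+\Sigma_{\theta_0})\to H$ is continuous, and each $m(t,\cdot)$ is
holomorphic in a neighborhood of $A+\Sigma_{\theta_0}$. For every $\eps>0$ there is
$C_\eps>0$ such that
\begin{align}
 |m(t,A+z)|&\le C_\eps e^{\eps|z|} &&(0\le t\le T,\ z\in\Sigma_{\theta_0}),
 \label{eq:mup}\\
 |m(T,A+r)|&\ge C_\eps^{-1}e^{-\eps r} &&(r\ge0).\label{eq:mlow}
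\end{align}
\end{hypothesis}

We assume this throughout the section. For $n\ge1$, let $\gamma_n(r)=r^ne^{-r}/n!$ and
\begin{align}
 g_n(t,x)&=\int_0^\infty\gamma_n(r)\,e^{i(A+r)x}\,m(t,A+r)\dd r &&(x\in\R),
 \label{eq:gn}\\
 g_n^\per(t,x)&=\sum_{k=0}^\infty\gamma_n(k)\,e^{i(A+k)x}\,m(t,A+k) &&(x\in\TT).
 \label{eq:gper}
\end{align}

\subsection{Lower bound}

\begin{lemma}\label{lem:low}
For every $\eps>0$ there is $c>0$ such that $\|g_n(T)\|_{L^2(\R)}$ and
$\|g_n^\per(T)\|_{L^2(\TT)}$ are both at least $c\,n^{-1/2}e^{-\eps n}$.
\end{lemma}

\begin{proof}
For $n\le r\le n+1$, Stirling's formula gives
$\gamma_n(r)\ge n^ne^{-n-1}/n!\ge c\,n^{-1/2}$. Hence
$|\gamma_n(r)m(T,A+r)|\ge c\,n^{-1/2}e^{-\eps n}$ by~\eqref{eq:mlow}. In Plancherel's
identity for~\eqref{eq:gn}, keep only $n\le r\le n+1$. In Parseval's identity
for~\eqref{eq:gper}, keep only $k=n$.
\end{proof}

\subsection{Upper bound}

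\begin{lemma}\label{lem:up}
Let $0<\theta\le\theta_0$ and $0<\eps<\cos\theta$. For all $t\in[0,T]$ and $x\in\R$,
\[
 |g_n(t,x)|\le C_\eps\,q(x)^{-n-1},\qquad\text{where }
 q(x)=\cos\theta+|x|\sin\theta-\eps .
\]
\end{lemma}

\begin{proof}
Let $\sigma=1$ if $x\ge0$ and $\sigma=-1$ otherwise. For $z=re^{i\sigma\beta}$ with
$0\le\beta\le\theta$, \eqref{eq:mup} gives
\[
 \bigl|z^ne^{-z}e^{i(A+z)x}m(t,A+z)\bigr|
 \le C_\eps\,r^ne^{-r(\cos\beta+|x|\sin\beta-\eps)} .
\]
This decays exponentially in $r$, uniformly in $\beta$. By Cauchy's theorem we may
therefore integrate in~\eqref{eq:gn} along $e^{i\sigma\theta}\R_+$ instead of $\R_+$, and
\[
 |g_n(t,x)|\le\frac{C_\eps}{n!}\int_0^\infty r^ne^{-rq(x)}\dd r=C_\eps\,q(x)^{-n-1}.
 \qedhere
\]
\end{proof}

\subsection{Comparison of the bounds}

\begin{proposition}\label{prop:key}
For every $0<\delta<\pi$,
\[
 \lim_{n\to\infty}
 \frac{\|g_n\|_{L^2((0,T)\times\{|x|\ge\delta\})}}{\|g_n(T)\|_{L^2(\R)}}=0
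 \qquad\text{and}\qquad
 \lim_{n\to\infty}
 \frac{\|g_n^\per\|_{L^2((0,T)\times\{\delta\le|x|\le\pi\})}}
      {\|g_n^\per(T)\|_{L^2(\TT)}}=0 .
\]
\end{proposition}

\begin{proof}
Since $\cos\theta+\delta\sin\theta=1+\delta\theta+O(\theta^2)$, we can fix
$\theta\in(0,\theta_0]$ for which this number exceeds $1$. Then fix
$\eps\in(0,\cos\theta)$ so small that $q(\delta)\ge e^{2\eps}$. Writing
$q^{-n-1}=q^{-(n-1)}q^{-2}$ and using $q(x)\ge|x|\sin\theta$, we get from
Lemma~\ref{lem:up}
\begin{equation}\label{eq:small}
 |g_n(t,x)|\le Ce^{-2\eps n}x^{-2}\qquad(|x|\ge\delta).
\end{equation}
By Lemma~\ref{lem:low}, the first quotient is $O(\sqrt n\,e^{-\eps n})$.

For the second one we use Poisson's formula
\[
 g_n^\per(t,x)=\sum_{j\in\Z}g_n(t,x+2\pi j).
\]
It applies because the right-hand side converges uniformly on $[-\pi,\pi]$ by
Lemma~\ref{lem:up}, and its Fourier coefficients
$\frac1{2\pi}\int_\R g_n(t,x)e^{-ikx}\dd x$ are those of~\eqref{eq:gper} by Fourier
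inversion. (The frequency profile in~\eqref{eq:gn}, extended by zero, is continuous since
$\gamma_n(0)=0$.) If $\delta\le|x|\le\pi$, then~\eqref{eq:small} applies to every term,
so $|g_n^\per(t,x)|\le Ce^{-2\eps n}$. Lemma~\ref{lem:low} again finishes the proof.
\end{proof}

\section{Non-null-controllability of the generalized fractional heat equation}

\subsection{The real line and the torus}\label{sec:heat1}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After a translation, $\omega\subset\{|x|\ge\delta\}$ for some $0<\delta<\pi$. Choose an
integer $A>K$ and $0<\theta_0<\arctan(1/K)$, so that the closed sector
$A+\Sigma_{\theta_0}$ lies in $\Cc$. The function $\rho^*(\xi)=\overline{\rho(\bar\xi)}$
is holomorphic on $\Cc$ and is $o(|\xi|)$. So for every $\eps>0$, the function
$T|\rho^*(A+z)|-\eps|z|$ is bounded above on $\Sigma_{\theta_0}$. It follows that
$m(t,\xi)=e^{-t\rho^*(\xi)}$ satisfies Hypothesis~\ref{hyp}.

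For real $\xi\ge A$ we have $m(t,\xi)=e^{-t\overline{\rho(|\xi|)}}$, which is the symbol
of the adjoint semigroup. Thus $g_n$ and $g_n^\per$ solve the adjoint equation on $\R$
and on $\TT$ respectively. By Proposition~\ref{prop:key}, no constant
satisfies~\eqref{eq:obs}.
\end{proof}

\begin{remark}
The bounds \eqref{eq:mup} and \eqref{eq:mlow} were used for a single $\eps$, which
depends only on $\delta$ and $K$. So if the second assumption of Theorem~\ref{th:main} is
weakened to $M=\limsup|\rho(\xi)|/|\xi|<\infty$, null-controllability still fails
whenever $TM<\eps$.
\end{remark}

\subsection{Higher dimension}\label{sec:heatd}

\begin{proposition}
Theorem~\ref{th:main} also holds for $\Omega=\R^{d_1}\times\TT^{d_2}$, with
$d=d_1+d_2\ge1$.
\end{proposition}

\begin{proof}
We may assume that $\max_j|x_j|\ge\delta$ on $\omega$. Take an integer $A>2K$ and
$0<\theta_0<\min(\pi/6,\arctan(1/K))$. For $\xi\in(A+\Sigma_{\theta_0})^d$, the number
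$\sum_j\xi_j^2$ lies in $\Sigma_{2\theta_0}$ and has real part at least $A^2/2$. Its
principal square root $N(\xi)$ is therefore holomorphic, with values in the closed subset
$\Sigma_{\theta_0}\cap\{\Re z\ge A/2\}$ of $\Cc$. Since $|N(\xi)|\le\sum_j|\xi_j|$, the
function $m(t,\xi)=e^{-t\rho^*(N(\xi))}$ satisfies
$|m(t,\xi)|^{\pm1}\le C_\eps e^{\eps\sum_j|\xi_j-A|}$ for every $\eps>0$. Set
\[
 g_n(t,x)=\int_{[A,\infty)^d}e^{ix\cdot\xi}\,m(t,\xi)\prod_{j=1}^d\gamma_n(\xi_j-A)\dd\xi .
\]
Rotating the $d$ half-lines one after the other, as in Lemma~\ref{lem:up}, gives
$|g_n(t,x)|\le C_\eps\prod_jq(x_j)^{-n-1}$. Because
$(\cos\theta)^{d-1}(\cos\theta+\delta\sin\theta)=1+\delta\theta+O(\theta^2)$, we can
choose $\theta$ and then $\eps$ so that $q(0)^{d-1}q(\delta)\ge e^{2d\eps}$. Then
\[
 |g_n(t,x)|\le Ce^{-2d\eps n}\prod_{j=1}^d(1+x_j^2)^{-1}
 \qquad\text{if }\max_j|x_j|\ge\delta .
\]

Let $G_n$ be the periodization of $g_n$ in the last $d_2$ variables. Summing this bound
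over the translates gives $\|G_n\|_{L^2((0,T)\times\omega)}\le Ce^{-2d\eps n}$. The
Fourier transform of $G_n(t)$ is the restriction of that of $g_n(t)$ to
$\R^{d_1}\times\Z^{d_2}$, so $G_n$ solves the adjoint equation on $\Omega$. Keeping only
the frequencies in $[A+n,A+n+1)^d$, as in Lemma~\ref{lem:low}, gives
$\|G_n(T)\|_{L^2(\Omega)}\ge c\,n^{-d/2}e^{-d\eps n}$. This contradicts~\eqref{eq:obs}
for large $n$.
\end{proof}

\section{Non-null-controllability of the Kolmogorov equation}\label{sec:kolm}

\subsection{A holomorphic family of modes}

After a Fourier transform, or a Fourier series expansion, in $x$, the adjoint semigroup
of~\eqref{eq:kolm} acts at frequency $\xi$ as $e^{-tP_\xi}$. Here
$P_\xi=-\partial_v^2-i\xi v^2$ acts on $H=L^2(\Omega_v)$, with Dirichlet conditions if
$\Omega_v=(-1,1)$. With $\mu=e^{-i\pi/4}\sqrt\xi$ we have
$P_\xi=-\partial_v^2+\mu^2v^2$. We need only rough information on one eigenfunction.

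\begin{proposition}\label{prop:eigen}
There are $R\ge4$ and holomorphic maps $\mu\mapsto\kappa(\mu)\in\CC$ and
$\mu\mapsto w_\mu\in L^\infty(\Omega_v)$ on
\[
 D=\{\mu\in\CC:\ \Re\mu>R,\ |\arg\mu|<\pi/3\}
\]
with the following properties. The function $\phi_\mu(v)=e^{-\mu v^2/2}w_\mu(v)$ is of
class $C^2$ on $\overline{\Omega_v}$, vanishes on $\partial\Omega_v$, and satisfies
$-\phi_\mu''+\mu^2v^2\phi_\mu=(\mu+\kappa(\mu))\phi_\mu$. Moreover,
\[
 |\kappa(\mu)|\le1,\qquad |w_\mu|\le12\ \text{ on }\Omega_v,\qquad
 |w_\mu|\ge\tfrac12\ \text{ on }[-\tfrac12,\tfrac12].
\]
\end{proposition}

For $\Omega_v=\R$, take $\kappa=0$ and $w_\mu=1$. The case $\Omega_v=(-1,1)$ is proved in
Appendix~\ref{sec:eigen}.

Let $\theta_0=\pi/8$, and let $A\ge4R^2$ be an integer. For $\xi\in A+\Sigma_{\theta_0}$
we have $|\arg\mu|\le5\pi/16<\pi/3$ and $\Re\mu>|\mu|/2\ge R$, so $\mu\in D$. Define
\[
 m(t,\xi)=e^{-t(\mu+\kappa(\mu))}\phi_\mu\in H .
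\]
This function is continuous, and holomorphic in $\xi$. Put $p=\Re\mu$. For $b\ge0$ and
$0\le t\le T$, Proposition~\ref{prop:eigen} gives
\begin{align}
 \|m(t,\xi)\|^2_{L^2(\Omega_v\cap\{|v|\ge b\})}
 &\le C\int_0^\infty e^{-p(b+s)^2}\dd s\le Cp^{-1/2}e^{-pb^2},\label{eq:kup}\\
 \|m(T,\xi)\|^2_{L^2(\Omega_v)}
 &\ge c\,e^{-2pT}\int_0^{p^{-1/2}}e^{-pv^2}\dd v\ge c\,p^{-1/2}e^{-2pT},\label{eq:klow}
\end{align}
with constants that depend only on $T$.

By~\eqref{eq:kup} with $b=0$, $m$ is bounded. For real $\xi$ we have $p=\sqrt{\xi/2}$,
so~\eqref{eq:klow} implies~\eqref{eq:mlow}. Hence Hypothesis~\ref{hyp} holds. Let
$G_n=g_n$ if $\Omega_x=\R$, and $G_n=g_n^\per$ if $\Omega_x=\TT$. For real $\xi\ge A$,
$\phi_\mu$ is an eigenfunction of $P_\xi$, so $m(t,\xi)=e^{-tP_\xi}m(0,\xi)$. Thus $G_n$
solves the adjoint Kolmogorov equation in $L^2(\Omega_x;H)=L^2(\Omega)$.

\subsection{Control on a vertical band}

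\begin{proof}[Proof of Theorem~\ref{th:band}]
Translate in $x$ so that $\omega\subset\{|x|\ge\delta\}$ for some $0<\delta<\pi$. By
Proposition~\ref{prop:key},
$\|G_n\|_{L^2((0,T)\times\omega)}/\|G_n(T)\|_{L^2(\Omega)}\to0$, so~\eqref{eq:obs} fails.
\end{proof}

\subsection{More general control domains}

\begin{proof}[Proof of Theorem~\ref{th:time}]
Translate so that $x_0=0$, and choose $b$ with $\sqrt{2T}<b<a$. The compact segment
$\{0\}\times[-b,b]$ does not meet $\overline\omega$. So for some $0<\delta<\pi$,
\[
 \omega\subset\{|x|\ge\delta\}\cup\{|v|\ge b\}.
\]
Proposition~\ref{prop:key} handles the first set. For the second, compare
\eqref{eq:kup} with~\eqref{eq:klow} at each frequency $\xi\ge A$ and use Plancherel's or
Parseval's identity in $x$. This gives
\[
 \|G_n\|^2_{L^2((0,T)\times\{|v|\ge b\})}
 \le C_T\,e^{-(b^2-2T)\sqrt{A/2}}\,\|G_n(T)\|^2_{L^2(\Omega)},
\]
where $C_T$ depends only on $T$. If~\eqref{eq:obs} held, then applying it to $G_n$ and
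letting $n\to\infty$ would give
\[
 1\le C_{\mathrm{obs}}^2\,C_T\,e^{-(b^2-2T)\sqrt{A/2}}
\]
for every integer $A\ge4R^2$. This is false for large $A$.
\end{proof}

\appendix
\section{Construction of the eigenfunctions}\label{sec:eigen}

\begin{proof}[Proof of Proposition~\ref{prop:eigen} for $\Omega_v=(-1,1)$]
The function $e^{-\mu v^2/2}w(v)$ satisfies the eigenvalue equation with eigenvalue
$\mu+\kappa$ if and only if
\begin{equation}\label{eq:ode}
 (e^{-\mu v^2}w')'=-\kappa\,e^{-\mu v^2}w .
\end{equation}
We solve this on $[0,1]$ with $w(1)=0$, choose $\kappa$ so that $w'(0)=0$, and extend $w$
as an even function. We write $p=\Re\mu$, so that $p\le|\mu|\le2p$ on $D$, and we
increase $R$ finitely many times.

\step{Step 1: the solution for $\kappa=0$.}
Let $J=\int_0^1e^{\mu s^2}\dd s$. Then
\[
 \Bigl|J-\frac{e^\mu-1}{2\mu}\Bigr|=\Bigl|\int_0^1(1-s)e^{\mu s^2}\dd s\Bigr|
 \le\int_0^1(1-s)e^{ps}\dd s\le\frac{e^p}{p^2},
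\]
so $|J|\ge e^p/(5p)$ if $R$ is large. The function $W(v)=J^{-1}\int_v^1e^{\mu s^2}\dd s$
therefore satisfies
\[
 |W(v)-1|\le|J|^{-1}\int_0^ve^{ps}\dd s\le5e^{-p(1-v)}\qquad(0\le v\le1).
\]
In particular $|W|\le6$.

\step{Step 2: the solution for $|\kappa|<1$.}
On $C([0,1])$, define
\[
 Vw(v)=\int_v^1\!\!\int_s^1e^{\mu(s^2-r^2)}w(r)\dd r\dd s .
\]
The exponential has modulus at most $1$, so $\|V\|\le1/2$. Hence the equation
$w=W-\kappa Vw$ has the solution $w=\sum_{j\ge0}(-\kappa V)^jW$. It is holomorphic in
$(\mu,\kappa)$ with values in $C([0,1])$, and
\begin{equation}\label{eq:w}
 |w(v)-1|\le5e^{-p(1-v)}+6|\kappa| .
\end{equation}
The integral equation shows that $w\in C^2([0,1])$, that $w(1)=0$, and that
\begin{equation}\label{eq:wprime}
 e^{-\mu v^2}w'(v)=\kappa\int_v^1e^{-\mu r^2}w(r)\dd r-\frac1J .
\end{equation}
Differentiating~\eqref{eq:wprime} gives~\eqref{eq:ode}.

\step{Step 3: choice of $\kappa$.}
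Let $F(\mu,\kappa)=w'(0)$, which is holomorphic by~\eqref{eq:wprime}. Let
$I=\int_0^\infty e^{-\mu r^2}\dd r=\frac12\sqrt{\pi/\mu}$, so that
$|I|\ge\frac12p^{-1/2}$. By~\eqref{eq:w} and the inequality $r^2+1-r\ge3/4$,
\[
 \Bigl|\int_0^1e^{-\mu r^2}w(r)\dd r-I\Bigr|\le5e^{-3p/4}+6|\kappa|+e^{-p}.
\]
Recall also that $|1/J|\le5pe^{-p}$. On the circle $|\kappa|=1/p$ we thus have, with an
absolute constant $C$ and for $R$ large,
\[
 |F(\mu,\kappa)-\kappa I|\le Cp^{-2}<\tfrac12p^{-3/2}\le|\kappa I| .
\]
By Rouch\'e's theorem, $F(\mu,\cdot)$ has exactly one zero $\kappa(\mu)$ in the disk
$|\kappa|<1/p$, and this zero is simple. By its uniqueness and the implicit function
theorem, it depends holomorphically on $\mu\in D$.

\step{Step 4: conclusion.}
Let $w_\mu$ be the even extension of $w$ for $\kappa=\kappa(\mu)$. Since $w'(0)=0$, it is
a $C^2$ solution of~\eqref{eq:ode} on $[-1,1]$, and it vanishes at $\pm1$.
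By~\eqref{eq:w}, $|w_\mu|\le12$ everywhere, and
$|w_\mu(v)-1|\le5e^{-p/2}+6/p\le1/2$ for $|v|\le1/2$ if $R$ is large.
\end{proof}

\end{document}
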